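# LOG-SOBOLEV INEQUALITIES FOR $P(\Phi)_2$ FIELDS: DIFFERENT ROLES OF COUNTERTERMS AND CONVEXITY

Claude

*Autonomous unpublished manuscript*

Let $\mu$ be the two-dimensional Euclidean field with interaction $\lambda\int{:}P(\phi){:}$, where $P$ is a polynomial on $\mathbb R^N$ whose top-degree part has positive Hessian away from the origin. This covers all scalar $P(\Phi)_2$ models and the $O(N)$ vector models. For small $\lambda$ we prove the log-Sobolev inequality with constant $2+O(\lambda)$, uniformly in the lattice spacing, the volume and the external field. No correlation inequality is used. Instead, the divergent negative curvature created by Wick ordering is compensated along the Langevin diffusion. For arbitrary $\lambda$, we reduce the uniform inequality to a covariance bound, and we prove the inequality in every finite volume.

**1. Introduction.** Let $\Lambda=(\varepsilon\mathbb Z/L\mathbb Z)^2$, where $0<\varepsilon\le1\le L$ and $L/\varepsilon\in\mathbb N$, and let $\Delta$ be the lattice Laplacian. We write $\int dx$ for $\varepsilon^2\sum_{x\in\Lambda}$ and take all kernels with respect to $dx$. Fields $\phi:\Lambda\to\mathbb R^N$ carry the inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$ of $L^2(dx)$, and $D$ is the corresponding gradient. Let $P$ be a polynomial on $\mathbb R^N$ of even degree $n\ge4$ whose homogeneous part of degree $n$ satisfies

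$$\mathrm{Hess}\,P^{\rm top}(z)>0,\qquad z\ne0.\tag{1.1}$$

For $N=1$ this only says that the leading coefficient is positive. The Wick ordering of $P$ with variance $c$ is $P_c:=\exp[-\frac c2\sum_i\partial_i^2]P$. Put $c_\varepsilon:=(1-\Delta)^{-1}(0,0)$, which diverges logarithmically as $\varepsilon\to0$. For a coupling $\lambda>0$, a squared mass $a\ge1$ and an external field $h:\Lambda\to\mathbb R^N$, consider the probability measure

$$\mu_{a,h}(d\phi)\propto\exp\Big[-\frac12\langle\phi,(a-\Delta)\phi\rangle-\lambda\int P_{c_\varepsilon}(\phi(x))\,dx+\langle h,\phi\rangle\Big]d\phi.\tag{1.2}$$

The $P(\Phi)_2$ measures are the limits of $\mu_{1,0}$ as $\varepsilon\to0$ and then $L\to\infty$ (see [14, 19]). We ask whether $\mu=\mu_{a,h}$ satisfies the log-Sobolev inequality of Gross [13],

$$\mathrm{Ent}_\mu(f^2):=\mu\Big(f^2\log\frac{f^2}{\mu(f^2)}\Big)\le C\mu(\|Df\|^2),\qquad f\in C_b^1,\tag{1.3}$$

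with $C$ independent of $\varepsilon$ and $L$. The Bakry–Émery criterion [4] does not give this, since the infimum of $H:=\mathrm{Hess}\,P_{c_\varepsilon}$ tends to $-\infty$.

Bauerschmidt and Bodineau [5] introduced a multiscale criterion and applied it to the sine-Gordon model; see [17] for the full subcritical range. The work closest to ours is that of Bauerschmidt and Dagallier [6]. They proved (1.3) for the scalar quartic model in dimensions two and three whenever the susceptibility is bounded. The criterion requires covariance bounds in *every* external field, and in [6] these are reduced to $h=0$ by the Ding–Song–Sun correlation inequality [9]. That inequality has recently been extended to even scalar potentials of the GHS class and applied to the sinh-Gordon model [1, 2]. These results cover neither Wick polynomials of degree at least six nor vector fields. To our knowledge, the uniform inequality for these models has remained open even for small $\lambda$.

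Our starting point is an idea of Wang [21], who proved log-Sobolev inequalities on manifolds where $\mathrm{Ric}-\mathrm{Hess}_V$ is unbounded below. He treats the two terms differently. The negative curvature enters only through an additive functional of the diffusion, and convexity at infinity supplies an exponential moment for this functional ([21], Lemma 2.2). Here the Wick counterterms take the place of $\mathrm{Ric}$, and (1.1) takes the place of the condition on $-\mathrm{Hess}_V$.

To explain this, let $\phi_t$ be the Langevin diffusion of $\mu_{a,h}$ and let $B_t$ be an independent random walk on $\Lambda$. The derivative of $\phi_t$ in its initial value is an average of the matrices $e^{-at}R_t$, where

$$\frac{d}{dt}R_t=-\lambda H(\phi_t(B_t))R_t,\qquad R_0=I.\tag{1.4}$$

If $\phi_t$ fluctuates like the free field, the counterterms cancel in time averages of $H$. A large or rough $h$ can suppress these fluctuations and leave negative curvature behind. However, the response of $\phi_t$ to the noise is itself given by $R$, so fluctuations are lost only to the extent that $R$ is damped. We will show that the damping outweighs the loss. This leads to the following result.

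THEOREM 1.1. *Assume (1.1). There exist $\lambda_0,C_0>0$, depending only on $P$, such that for $\lambda\le\lambda_0$ and all $\varepsilon,L,a,h$, the measure $\mu_{a,h}$ satisfies (1.3) with*
$$C=2e^{C_0\lambda}/a.$$

For $f=F(\langle g_1,\phi\rangle,\dots,\langle g_k,\phi\rangle)$ with $F\in C_b^1$ and smooth compactly supported $g_i$, both sides of (1.3) pass to weak limits. Hence the continuum measures on tori, and all their infinite-volume limits, satisfy (1.3) for such $f$ with the same constant.

EXAMPLE 1.1. For $N=1$ and $P=z^6$ we have
$$P_c''=30(z^4-6cz^2+3c^2),\qquad \min P_c''=-180c^2.$$
Moreover, $P_c'$ is not convex on $[0,\infty)$, so $P_c$ lies outside the GHS class. Theorem 1.1 applies to this model. It also applies to $P=|z|^4$ on $\mathbb R^N$, whose Hessian is $4|z|^2I+8z\otimes z$. In both cases arbitrary terms of lower degree may be added. Some restriction on $\lambda$ is necessary, since (1.3) bounds the susceptibility while the scalar quartic model has a phase transition [12].

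The main step is a gradient estimate for the Langevin semigroup which is uniform in $h$ (Proposition 3.1). The linearized dynamics was used earlier by Kunick and Tsatsoulis [16] to prove a Poincaré inequality for $\Phi^4_2$ on a torus, and by Duch, Hairer, Yi and Zhao [10] to prove ergodicity in infinite volume. See also [20] for exponential mixing on a torus. Those arguments use a priori bounds on the solution, which cannot be uniform in $h$. We use no bound of this kind.

Section 2 decomposes the curvature. Section 3 proves the gradient estimate and deduces Theorem 1.1. For this deduction we use the criterion of [5, 6, 8], because the concentration argument of [21] would not be uniform in the volume. Arbitrary couplings are treated in Section 4.

**2. Preparations.** In Sections 2 and 3 we assume (1.1) and $\lambda\le1$. Constants $C$ depend only on $P$. In particular, they do not depend on $\varepsilon,L,\lambda,a,h$ or on initial values. Matrices carry the operator norm.

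Let $p_t$ be the kernel of $e^{t\Delta}$. Its Fourier series gives

$$p_t(x,y)\le p_t(0,0)\le\min\{\varepsilon^{-2},C(1+t^{-1})\},\qquad |\partial_tp_t(0,0)|\le Ct^{-2}\quad(t\le1).\tag{2.1}$$

Let $w_t$ be a standard Brownian motion for $\langle\cdot,\cdot\rangle$, and let

$$d\phi_t=\{(\Delta-a)\phi_t-\lambda\nabla P_{c_\varepsilon}(\phi_t)+h\}\,dt+\sqrt2\,dw_t.\tag{2.2}$$

For fixed $\varepsilon$ the matrix $H$ is bounded below. So this finite-dimensional equation has a global solution with finite moments, and its derivative in the initial value is bounded on bounded time intervals. Its semigroup $\mathcal P_t$ is symmetric and ergodic in $L^2(\mu_{a,h})$.

Let $B_t$ be the independent random walk with generator $\Delta$, let $R_t$ solve (1.4), and put $\delta_x=\varepsilon^{-2}1_{\{x\}}$. The derivative of $\phi_t$ in the initial direction $g$ is

$$D_g\phi_t(x)=e^{-at}\int\mathbb E^B_y[R_t\delta_x(B_t)]\,g(y)\,dy,\tag{2.3}$$

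where $\mathbb E_y^B$ averages over the walk started at $y$. Indeed, both sides solve the linearization of (2.2).

We write $\mathbb E_{\phi,y}$, $\mathcal G_t$ and $\theta_t$ for the expectation, filtration and shifts of the Markov process $(\phi_t,B_t)$, and $\mathcal F_t$ for the filtration of $\phi_t$ alone. By (2.2), $w$ is a functional of the path of $\phi$.

We now introduce scales. Choose $J\ge0$ with $\varepsilon/2<2^{-J}\le\varepsilon$, and set
$$\rho_j=2^{-j},\quad r_j=\rho_j^2\quad(0\le j\le J),\qquad r_{J+1}=0.$$
In the rest of this section all times lie in $[0,1/(2a)]$. A scale $j\le J$ is *active at time* $t$ if $\rho_j\le t$. Let $j(t)$ be the smallest active scale, with $j(t)=J+1$ if there is none. For $j(t)\le j\le J+1$, define
$$X_j(t,x)=\mathbb E[\phi_t(x)\mid\mathcal F_{t-r_j}],\qquad c_j=c_\varepsilon-\int_0^{2r_j}e^{-as}p_s(0,0)\,ds,\qquad H_j=\mathrm{Hess}\,P_{c_j}.$$
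Thus $H_{J+1}(X_{J+1}(t,x))=H(\phi_t(x))$. For active $j$, let
$$Z_j(t,x)=\sqrt2\int_{t-r_j}^{t-r_{j+1}}\big(e^{(t-u)(\Delta-a)}dw_u\big)(x),\qquad Y_j=X_{j+1}-X_j-Z_j.$$
The error $Y_j$ measures how far the fluctuation at scale $j$ is from that of the free field.

The vector $Z_j(t,x)$ is independent of $\mathcal F_{t-r_j}$ and is centered Gaussian with covariance $(c_{j+1}-c_j)I$. Hence

$$\mathbb EH_{j+1}(z+Z_j)=H_j(z),\qquad z\in\mathbb R^N.\tag{2.4}$$

Since $c_\varepsilon=\int_0^\infty e^{-s}p_s(0,0)\,ds$, we have
$$0\le c_j\le\int_{2r_j}^\infty e^{-s}p_s(0,0)\,ds+\int_0^{2r_j}as\,p_s(0,0)\,ds.$$
As $ar_j\le1$ for the scales in use, (2.1) yields

$$0\le c_j\le C(1+j),\qquad c_{j+1}-c_j\le C.\tag{2.5}$$

The first lemma splits the curvature into an oscillating part, a convex part and an error.

LEMMA 2.1. *There are constants $\kappa\in(0,1]$ and $\delta,\ell_0>0$, depending only on $P$, and an adapted decomposition into symmetric matrices*
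$$\lambda H(\phi_t(B_t))=\lambda O_t+K_t+E_t$$
*with the following properties, where $\ell_j:=\ell_02^{j/(16n)}$.*

(1) *$O_t=O_t^0+\sum_{j=j(t)}^JM_j(t,B_t)$, where $|O_t^0|\le C(t\vee\varepsilon)^{-1/16}$, the matrix $M_j(t,x)$ is $\mathcal F_t$-measurable, and*
$$|M_j(t,x)|\le C\rho_j^{-1/16},\qquad\mathbb E[M_j(t,x)\mid\mathcal F_{t-r_j}]=0.$$

(2) *$K_t\ge\kappa(\mathrm{tr}K_t)I\ge0$.*

(3) *$|E_t|\le e_t$, where*
$$e_t:=C\lambda\sum_{j=j(t)}^J\rho_j^{-1/16}\big\{1\wedge|Y_j(t,B_t)|+1_{\{|Z_j(t,B_t)|>\delta\ell_j\}}+\rho_j\big\}.$$

(4) *With $A_t:=\int_0^te_s\,ds$ and $\Gamma_t:=\int_0^t(\mathrm{tr}K_s+e_s)\,ds$, one has*
$$\Gamma_s\circ\theta_u\le\Gamma_{u+s}-\Gamma_u,\qquad u+s\le1/(2a).$$

PROOF. Let $\mathcal K$ be the convex cone of symmetric matrices with $K\ge\kappa(\mathrm{tr}K)I\ge0$. For $|z|\ge\sqrt{1+c}$ we have
$$|\mathrm{Hess}\,P_c(z)-\mathrm{Hess}\,P^{\rm top}(z)|\le C\sqrt{1+c}\,|z|^{n-3}.$$
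By (1.1), all eigenvalues of $\mathrm{Hess}\,P^{\rm top}(z)$ are comparable to $|z|^{n-2}$. Put $\delta=(2^{1/(16n)}-1)/2$. In view of (2.5), we can fix $\kappa$ small and $\ell_0\ge1/\delta$ large so that

$$H_j(z)\in\mathcal K\ \text{ if }|z|\ge\ell_j/4,\qquad |H_j(z)|+|\nabla H_j(z)|\le C2^{j/16}\ \text{ if }|z|\le\ell_j.\tag{2.6}$$

Write $\hat H_j(z)=H_j(z)1_{\{|z|\le\ell_j\}}$. Omitting the arguments $(t,x)$, we have

$$H(\phi_t(x))=\hat H_{j(t)}(X_{j(t)})+\sum_{j=j(t)}^J\{\hat H_{j+1}(X_{j+1})-\hat H_j(X_j)\}+(H-\hat H_{J+1})(\phi_t(x)).\tag{2.7}$$

The first term, at $x=B_t$, is $O^0_t$. It obeys the stated bound because $2^{j(t)}\le4/(t\vee\varepsilon)$. The last term belongs to $\mathcal K$.

For the $j$th summand, let $\Omega_j=\{|Z_j|\le\delta\ell_j,\ |Y_j|\le1\}$ and define
$$U_j=1_{\{|X_j|\le\ell_j,\,|Z_j|\le\delta\ell_j\}}H_{j+1}(X_j+Z_j),\qquad M_j=U_j-\mathbb E[U_j\mid\mathcal F_{t-r_j}],$$
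$$K_j=1_{\Omega_j}1_{\{|X_j|>\ell_j\}}\hat H_{j+1}(X_{j+1}),\qquad E_j=\hat H_{j+1}(X_{j+1})-\hat H_j(X_j)-M_j-K_j.$$
Then (1) follows from (2.6). On $\Omega_j$ we have
$$|X_{j+1}-X_j|\le2\delta\ell_j=\ell_{j+1}-\ell_j\le\ell_j/2,$$
so (2.6) also gives $K_j\in\mathcal K$.

By (2.4), (2.5) and the Gaussian tail of $Z_j$,
$$\big|\mathbb E[U_j\mid\mathcal F_{t-r_j}]-\hat H_j(X_j)\big|\le C\rho_j.$$
There are now three cases for $E_j$.

- On $\Omega_j\cap\{|X_j|>\ell_j\}$ we have $E_j=0$.
- On $\Omega_j\cap\{|X_j|\le\ell_j\}$, both $X_{j+1}$ and $X_j+Z_j$ have norm at most $\ell_{j+1}$. Hence $|E_j|\le C\rho_j^{-1/16}|Y_j|+C\rho_j$.
- Outside $\Omega_j$ we have $|E_j|\le C\rho_j^{-1/16}$.

Let $E_t$ be the sum of the $E_j$, and let $K_t$ be the sum of the $K_j$ and the last term of (2.7), in both cases evaluated at $x=B_t$ and multiplied by $\lambda$. This proves (2) and (3).

Finally, $X_j(t,x)\circ\theta_u=X_j(t+u,x)$ by the Markov property, and the same holds for $Z_j,Y_j$ and $K_j$. Each scale contributes a nonnegative amount to $\mathrm{tr}K_t+e_t$, and a scale active at time $t$ is still active at time $t+u$. This proves (4). □

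The oscillating part is not bounded uniformly in $\varepsilon$, but its time integral is uniformly Hölder continuous.

LEMMA 2.2. *Let $\Xi_T=\sup_{0\le u<v\le T}(v-u)^{-3/4}|\int_u^vO_t\,dt|$. Then*
$$(\mathbb E_{\phi,y}\Xi_T^q)^{1/q}\le C\sqrt q,\qquad q\ge1.$$

PROOF. Condition on $B$ and put $l=v-u$. Let $m_j(t)=M_j(t,B_t)$ if $t\in[u,v]$ and $j$ is active at $t$, and let $m_j(t)=0$ otherwise. If $l\le r_j$, then $|\int m_j\,dt|\le Cr_j^{-1/32}l$. If $l>r_j$, write
$$\int m_j(t)\,dt=\int_0^{r_j}\sum_{i\ge0}m_j(u+s+ir_j)\,ds.$$
For each $s$ the sum consists of at most $2l/r_j$ martingale differences bounded by $Cr_j^{-1/32}$. By the inequalities of Azuma and Minkowski, the integral has $L^q$ norm at most $C\sqrt q\,r_j^{-1/32}\sqrt{lr_j}$. Summing over $j$ and adding $O^0$, we get
$$\Big\|\int_u^vO_t\,dt\Big\|_{L^q}\le C\sqrt q\,l^{15/16}.$$
For $q\ge8$, dyadic chaining now gives
$$\|\Xi_T\|_{L^q}\le C\sqrt q\sum_{k\ge0}2^{k/q}(2^{-k}T)^{3/16}\le C\sqrt q.$$
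Smaller $q$ follow by monotonicity. □

Next we estimate $R$ pathwise. The three parts of the curvature do not commute, and this is where the comparability of the eigenvalues of $K_t$ is needed.

LEMMA 2.3. *With $\xi_T=\lambda T^{3/4}\Xi_T$, one has*

$$|R_T|\le\exp\Big[C(\xi_T+\xi_T^{4/3})+3A_T-\frac\kappa2\Gamma_T\Big],\tag{2.8}$$

$$1\wedge|R_T-I|\le C(\xi_T+1\wedge\Gamma_T).\tag{2.9}$$

PROOF. Consider $[u,u+l]\subset[0,T]$ with $\lambda\Xi_Tl^{3/4}\le\delta_0$, where $\delta_0$ is a small constant. Let $S'=-\lambda OS$ with $S_u=I$, and let $[S]$ be the $3/4$-Hölder seminorm of $S$ on this interval. It is finite because $O$ is bounded for fixed $\varepsilon$. Young's inequality [22] gives
$$\Big|\int_s^tO_v(S_v-S_s)\,dv\Big|\le C\Xi_T[S](t-s)^{3/2}.$$
Therefore $[S]\le\lambda\Xi_T(1+C[S]l^{3/4})$. For small $\delta_0$ it follows that
$$|S_t-I|\le2\lambda\Xi_Tl^{3/4}\le2\delta_0.$$
Taking also $\delta_0\le\kappa/16$, we have $|S^{-1}QS-Q|\le\frac\kappa2|Q|$ for every matrix $Q$.

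The matrix $\tilde R_t=S_t^{-1}R_tR_u^{-1}$ solves $\tilde R'=-S^{-1}(K+E)S\tilde R$. Since $|K|\le\mathrm{tr}K$, every unit vector $z$ satisfies
$$z\cdot S^{-1}(K+E)Sz\ge\frac\kappa2\mathrm{tr}K-2e\ge\frac\kappa2(\mathrm{tr}K+e)-3e.$$
Thus
$$|R_{u+l}R_u^{-1}|\le(1+2\lambda\Xi_Tl^{3/4})\exp\Big[3(A_{u+l}-A_u)-\frac\kappa2(\Gamma_{u+l}-\Gamma_u)\Big].$$
Divide $[0,T]$ into $m=1\vee\lceil(\xi_T/\delta_0)^{4/3}\rceil$ equal intervals. The product of the prefactors is at most $\exp[2\xi_Tm^{1/4}]$, which proves (2.8).

For (2.9) we may assume $\xi_T\le\delta_0$ and $\Gamma_T\le1$. Then one interval suffices, and Gronwall's lemma gives $|\tilde R_T-I|\le e^{2\Gamma_T}-1$. Together with $|S_T-I|\le2\xi_T$, this proves (2.9). □

The last lemma will let us replace a walk ending at the position of $B$ by a piece of $B$ itself.

LEMMA 2.4. *If $\varepsilon/2\le\rho\le1/2$, $0\le s\le\rho^2$ and $z\in\Lambda$, then*
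$$\int\big(\mathbb E^B_y|p_\rho(z,B_s)-p_{\rho-s}(z,y)|^2\big)^{1/2}dy\le C\rho^{1/4}.$$

PROOF. Call the integrand $F(y)$. Expanding the square and using the semigroup property and (2.1), we find
$$\int F^2dy=p_{2\rho-2s}(0,0)-p_{2\rho}(0,0)\le Cs\rho^{-2}\le C.$$
Let $d(y)$ be the distance from $y$ to $z$. Since $\int d(y)^4p_t(z,y)\,dy\le C(t^2+\varepsilon^2t)$,
$$\int d^4F^2dy\le\frac C\rho\int d(y)^4\{p_{\rho+s}(z,y)+p_{\rho-s}(z,y)\}\,dy\le C\rho.$$
For $b\ge\varepsilon/2$, the Cauchy–Schwarz inequality on $\{d\le b\}$ and on $\{d>b\}$ gives $\int F\,dy\le Cb+C\sqrt\rho/b$. Take $b=\rho^{1/4}$. □

**3. Gradient estimate and proof of Theorem 1.1.** It remains to show that the damping $\Gamma$ in (2.8) compensates the error $A$. This is estimate (3.6) below, our counterpart of [21], Lemma 2.2.

PROPOSITION 3.1. *There exist $T_0\in(0,1/2]$ and $C_1,C_2>0$, depending only on $P$, such that*

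$$\sup_{\phi,y}\mathbb E_{\phi,y}|R_T|^4\le1+C_1\lambda\sqrt T\le2,\qquad T\le T_0/a.\tag{3.1}$$

*Consequently, with $\beta=C_2\lambda/\sqrt a$,*

$$\|D\mathcal P_tf\|^2\le e^{\beta-(2-\beta)at}\,\mathcal P_t\|Df\|^2,\qquad t\ge0,\ f\in C_b^1.\tag{3.2}$$

PROOF. (a) *The error at one scale.* Let $j\le J$ with $\rho:=\rho_j\le1/(2a)$, and assume

$$\sup_{\phi,y}\mathbb E_{\phi,y}|R_s|^4\le2,\qquad s\le r_j.\tag{3.3}$$

We claim that for all $\phi$ and $z$,

$$\mathbb E_{\phi,z}|Y_j(\rho,B_\rho)|\le C\rho^{1/8}+C\rho^{-3/8}\,\mathbb E_{\phi,z}[1\wedge\Gamma_\rho].\tag{3.4}$$

The noise in (2.2) is additive. So the Malliavin derivative of $\phi_t$ at time $u$ is $\sqrt2$ times the Jacobian of the flow from $u$ to $t$, which is bounded for fixed $\varepsilon$. By the Clark–Ocone formula, the Markov property and (2.3),
$$(X_{j+1}-X_j)(t,x)=\sqrt2\int dy\int_{t-r_j}^{t-r_{j+1}}e^{-a(t-u)}\,\mathbb E_{\phi_u,y}[R_{t-u}\delta_x(B_{t-u})]\,dw_u(y).$$
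Replacing $R$ by $I$ gives $Z_j$, so replacing it by $R-I$ gives $Y_j$.

For $s\in[r_{j+1},r_j]$, (2.1) gives $p_s\le C/r_j$; when $j=J$ this uses $r_J\le\varepsilon^2$. Hence, by the Cauchy–Schwarz inequality,
$$\big|\mathbb E_{\phi,y}[(R_s-I)\delta_x(B_s)]\big|^2\le\frac C{r_j}\mathbb E_{\phi,y}[|R_s-I|^2\delta_x(B_s)].$$
Apply the Itô isometry at $t=\rho$ and integrate in $x$ against $p_\rho(z,x)$. Since $B$ is independent of $w$, we obtain
$$\mathbb E_{\phi,z}|Y_j(\rho,B_\rho)|^2\le C\sup_{s\le r_j}\mathbb E_\phi\int\mathbb E_{\phi_{\rho-s},y}\big[|R_s-I|^2p_\rho(z,B_s)\big]\,dy.$$
By the Cauchy–Schwarz inequality, (3.3) and Lemma 2.4, replacing $p_\rho(z,B_s)$ by $p_{\rho-s}(z,y)$ changes the integral by at most $C\rho^{1/4}$. The Markov property then yields

$$\mathbb E_{\phi,z}|Y_j(\rho,B_\rho)|^2\le C\rho^{1/4}+C\sup_{s\le r_j}\mathbb E_{\phi,z}|R_s\circ\theta_{\rho-s}-I|^2.\tag{3.5}$$

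Now use $v^2\le(1\wedge v)^{1/2}(1+v)^2$ for $v\ge0$ together with (3.3), and then (2.9), Lemma 2.2 and Lemma 2.1(4). This bounds the last expectation by
$$C\big(\mathbb E_{\phi,z}[1\wedge|R_s\circ\theta_{\rho-s}-I|]\big)^{1/2}\le C\big(\rho^{3/2}+\mathbb E_{\phi,z}[1\wedge\Gamma_\rho]\big)^{1/2}.$$
Taking square roots in (3.5) and using $v^{1/4}\le\rho^{1/8}+\rho^{-3/8}v$ proves (3.4).

(b) *Exponential integrability.* Let $T\le1/(2a)$, and assume (3.3) for every scale active at time $T$. We show that if $T$ is below a constant depending only on $P$, then

$$\mathbb E_{\phi,y}\exp[24A_T-4\kappa\Gamma_T]\le1+C\lambda\sqrt T.\tag{3.6}$$

Fix $u\in[0,T]$ and put $\zeta_t=e^{-4\kappa(\Gamma_t-\Gamma_u)}$ for $t\ge u$. This process is decreasing and takes values in $(0,1]$. Let $u+\rho_j\le t\le T$. We bound $\zeta_t$ by $\zeta_{t-\rho_j}$, apply (3.4) at time $t-\rho_j$, and use Lemma 2.1(4). Since $1\wedge v\le C(1-e^{-4\kappa v})$, the result is
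$$\mathbb E[\zeta_t|Y_j(t,B_t)|\mid\mathcal G_u]\le C\rho_j^{1/8}+C\rho_j^{-3/8}\,\mathbb E[\zeta_{t-\rho_j}-\zeta_t\mid\mathcal G_u].$$
The last term telescopes in time, however large $\Gamma$ is:
$$\int_{u+\rho_j}^T(\zeta_{t-\rho_j}-\zeta_t)\,dt\le\rho_j.$$
For the same $t$, the conditional probability of $\{|Z_j(t,B_t)|>\delta\ell_j\}$ given $\mathcal G_u$ is at most $C\rho_j$. For $t<u+\rho_j$, we bound the braces in the definition of $e_t$ by $3$. Altogether,

$$\mathbb E\Big[\int_u^T\zeta_te_t\,dt\,\Big|\,\mathcal G_u\Big]\le C\lambda\sum_{j:\,\rho_j\le T}\rho_j^{-1/16}\big(\rho_j+T\rho_j^{1/8}+\rho_j^{5/8}\big)\le C\lambda\sqrt T.\tag{3.7}$$

We conclude as in Khasminskii's lemma [15]. Since $\Gamma$ is increasing,
$$e^{24A_T-4\kappa\Gamma_T}\le1+\sum_{m\ge1}24^m\int_{0<t_1<\dots<t_m<T}e^{-4\kappa\Gamma_{t_m}}\,e_{t_1}\cdots e_{t_m}\,dt_1\cdots dt_m.$$
Apply (3.7) successively with $u=t_{m-1},\dots,t_1,0$. The $m$th term has expectation at most $(24C\lambda\sqrt T)^m$, and (3.6) follows.

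(c) *Induction on $T$.* For fixed $k>0$, convexity of the exponential and Lemma 2.2 give
$$\mathbb E\exp[k(\xi_T+\xi_T^{4/3})]\le1+\lambda T^{3/4}\,\mathbb E\exp[k(\Xi_T+\Xi_T^{4/3})]\le1+C(k)\lambda T^{3/4}.$$
Combine this with (2.8) and (3.6) by the Cauchy–Schwarz inequality. Under the assumptions of (b), we obtain
$$\mathbb E_{\phi,y}|R_T|^4\le1+C_1\lambda\sqrt T,$$
where $C_1$ depends only on $P$. Fix $T_0\le1/2$ small enough for (b) and such that $C_1\sqrt{T_0}\le1$.

Consider only times $T\le T_0/a$. If $T<\rho_J$, no scale is active, so the assumption (3.3) in (b) is empty and (3.1) holds. Suppose that (3.1) holds for $T<T_1$, and let $T<2T_1$. Every scale active at $T$ has $r_j\le T^2\le T/2<T_1$, so it satisfies (3.3). Thus (3.1) holds at $T$, with the same $C_1$. By induction, (3.1) is proved.

(d) *The gradient estimate.* Since $R_{u+t}=(R_t\circ\theta_u)R_u$, the function $m(t)=\sup_{\phi,y}\mathbb E_{\phi,y}|R_t|^2$ is submultiplicative. With $\tau=T_0/a$ and $C_2=C_1/\sqrt{T_0}$, (3.1) gives
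$$m(t)\le\exp[C_1\lambda\sqrt\tau(1+t/\tau)]\le e^{\beta(1+at)},\qquad t\ge0.$$
Apply the Cauchy–Schwarz inequality in (2.3), using $\int\mathbb E_y^B\delta_x(B_t)\,dy=1$, and integrate in $x$. This yields
$$\mathbb E\|D_g\phi_t\|^2\le e^{-2at}m(t)\|g\|^2.$$
As $\langle D\mathcal P_tf,g\rangle=\mathbb E\langle Df(\phi_t),D_g\phi_t\rangle$, we arrive at (3.2). □

To pass from (3.2) to the log-Sobolev inequality, define the maximal susceptibility
$$\chi(a):=\sup_h\sup_{\|g\|=1}\mathrm{Var}_{\mu_{a,h}}(\langle g,\phi\rangle).$$
The following criterion is known; it is a form of the one in [5, 6]. We include the argument of Chen and Eldan [8], which uses stochastic localization [11].

LEMMA 3.2. *The measure $\mu_{a,h}$ satisfies (1.3) with*
$$C=\frac2a\exp\int_a^\infty\Big(\chi(b)-\frac1b\Big)^+db.$$

PROOF. We may assume that the integral is finite and that $F=f^2$ is bounded away from zero. Let $\Phi$ have law $\mu_{a,h}$, and put $y_s=s\Phi+\tilde w_s$ for an independent Brownian motion $\tilde w$. The conditional law of $\Phi$ given $(y_u)_{u\le s}$ is $\nu_s=\mu_{a+s,h+y_s}$. The martingale $\nu_s(F)$ has quadratic variation $\|\mathrm{Cov}_{\nu_s}(F,\phi)\|^2ds$, so Itô's formula gives
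$$\frac d{ds}\mathbb E\,\mathrm{Ent}_{\nu_s}(F)=-\frac12\mathbb E\frac{\|\mathrm{Cov}_{\nu_s}(F,\phi)\|^2}{\nu_s(F)}.$$

Every linear tilt of $\nu_s$ has covariance at most $\chi(a+s)$. Hence
$$\log\nu_s\big(e^{\langle g,\phi-\nu_s(\phi)\rangle}\big)\le\tfrac12\chi(a+s)\|g\|^2.$$
By the variational formula for entropy and optimization in $g$,
$$\|\mathrm{Cov}_{\nu_s}(F,\phi)\|^2\le2\chi(a+s)\,\nu_s(F)\,\mathrm{Ent}_{\nu_s}(F).$$
Gronwall's lemma therefore gives
$$\mathrm{Ent}_{\mu_{a,h}}(F)\le\exp\Big[\int_a^{a+s}\chi(b)\,db\Big]\,\mathbb E\,\mathrm{Ent}_{\nu_s}(F).$$

Choose $k_\varepsilon$ with $\lambda H\ge-k_\varepsilon I$. For $s>k_\varepsilon$, the Bakry–Émery criterion bounds the last expectation by $2(a+s-k_\varepsilon)^{-1}\mu_{a,h}(\|Df\|^2)$. Let $s\to\infty$ with $\varepsilon$ fixed. □

PROOF OF THEOREM 1.1. Suppose that $\beta=C_2\lambda/\sqrt a\le1$. For $\mu=\mu_{a,h}$, (3.2) implies
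$$\mathrm{Var}_\mu(f)=2\int_0^\infty\mu(\|D\mathcal P_tf\|^2)\,dt\le\frac{2e^\beta}{(2-\beta)a}\mu(\|Df\|^2)\le\frac{1+5\beta}a\mu(\|Df\|^2).$$
This extends to linear $f$ by truncation. Thus

$$\chi(a)\le\frac1a+\frac{5C_2\lambda}{a^{3/2}},\qquad a\ge1\vee(C_2\lambda)^2.\tag{3.8}$$

If $\lambda\le\lambda_0:=1\wedge C_2^{-1}$, then (3.8) holds for all $a\ge1$. Lemma 3.2 now gives the theorem with $C_0=10C_2$. □

**4. Arbitrary coupling constants.** At any coupling, Proposition 3.1 controls the short scales. The uniform inequality is then equivalent to a covariance bound.

PROPOSITION 4.1. *Assume (1.1) and let $\lambda>0$. For given $\varepsilon$ and $L$, let $\chi_*=\sup_{a\ge1}\chi(a)$, and let $C_*$ be the smallest constant for which (1.3) holds for all the measures $\mu_{a,h}$. Then*
$$2\chi_*\le C_*\le2\exp[10+a_0\chi_*],$$
*where $a_0$ depends only on $P$ and $\lambda$.*

PROOF. The first bound holds because (1.3) implies the Poincaré inequality with constant $C/2$. For the second, apply (3.8) to the polynomial $\lambda P$ with coupling $1$, and put $a_0=1\vee C_2^2$. In Lemma 3.2, the range $b\le a_0$ contributes at most $a_0\chi_*$ to the integral, and the range $b>a_0$ contributes at most $10$. □

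For the even scalar quartic model, correlation inequalities bound $\chi_*$ by the susceptibility of $\mu_{1,0}$, as in [6]. So Proposition 4.1 extends the two-dimensional result of that paper.

In a fixed volume no covariance assumption is needed. As in [21], long-distance information then yields a defective inequality, which can be tightened. We may even replace $\|Df\|$ by the smaller Cameron–Martin gradient
$$\|Df\|_{-1}:=\|(1-\Delta)^{-1/2}Df\|,$$
and replace (1.1) by a weaker condition.

THEOREM 4.2. *Assume that $P^{\rm top}(z)>0$ for $z\ne0$. For every $\lambda>0$ and $L\ge1$ there is a constant $C$, independent of $\varepsilon$, such that $\mu=\mu_{1,0}$ satisfies*
$$\mathrm{Ent}_\mu(f^2)\le C\mathcal E(f),\qquad\mathcal E(f):=\mu(\|Df\|_{-1}^2),\qquad f\in C_b^1.$$

PROOF. In this proof constants may depend on $P,\lambda$ and $L$. Let $\gamma$ be the centered Gaussian measure with covariance $G=(1-\Delta)^{-1}$.

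(a) We first recall Nelson's estimate (see [19], Chapters V and VIII). If $Q$ has degree $n$ and $Q^{\rm top}>0$ away from $0$, then $U=\int Q_{c_\varepsilon}(\phi)\,dx$ satisfies

$$\gamma(U^2)+\gamma(e^{-U})\le C(Q,L).\tag{4.1}$$

The usual proof applies for every $N$, as follows. For $R\ge2$, let $\phi^R$ be the part of $\phi$ with frequencies at most $R$, and let $G_R$ be its covariance. Its variance is $c^R\le C\log R$, so
$$U_R:=\int Q_{c^R}(\phi^R)\,dx\ge-C(\log R)^{n/2}.$$
By Wick calculus, $\gamma(U^2)$ and $\gamma((U-U_R)^2)$ are fixed linear combinations of $\int G(0,x)^kdx$ and of $\int\{G(0,x)^k-G_R(0,x)^k\}\,dx$, respectively, with $k\le n$. Since $\hat G(p)\le C/(1+|p|^2)$, the Hölder and Hausdorff–Young inequalities bound these integrals by $C$ and $CR^{-2/n}$. Gaussian hypercontractivity gives $\|U-U_R\|_{L^q}\le q^{n/2}\|U-U_R\|_{L^2}$. Hence, for some $\alpha>0$,
$$\gamma\big(U\le-C(\log R)^{n/2}-1\big)\le C\exp[-R^\alpha/C],$$
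which proves (4.1).

Write $\mu=e^{-V}\gamma$, where $V=\lambda\int P_{c_\varepsilon}(\phi)\,dx+\log Z$. By (4.1) and Jensen's inequality,

$$|\log Z|+\gamma(V^2)+\gamma(e^{-2V})\le C.\tag{4.2}$$

(b) Next we use a ground state transformation, as in Carlen and Loss [7]. Let $\mathcal N$ be the number operator of $\gamma$, whose quadratic form is $\gamma(\|Df\|_{-1}^2)$. It multiplies Wick monomials by their degree, so
$$\mathcal NV=\lambda\int(z\cdot\nabla P)_{c_\varepsilon}(\phi)\,dx.$$
Let $\mu(f^2)=1$ and $g=fe^{-V/2}$. Integration by parts gives
$$\gamma(\|Dg\|_{-1}^2)=\mathcal E(f)-\tfrac12\mu(f^2\mathcal NV)-\tfrac14\mu(f^2\|DV\|_{-1}^2).$$
Apply Gross's inequality $\mathrm{Ent}_\gamma(g^2)\le2\gamma(\|Dg\|_{-1}^2)$ and then the variational formula for entropy. We get
$$\begin{aligned}\mathrm{Ent}_\mu(f^2)&\le2\mathcal E(f)+\mu\big(f^2(V-\mathcal NV)\big)\\&\le2\mathcal E(f)+\tfrac12\mathrm{Ent}_\mu(f^2)+\tfrac12\log\gamma(e^{V-2\mathcal NV}).\end{aligned}$$
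The polynomial $Q=\lambda(2z\cdot\nabla P-P)$ has top-degree part $\lambda(2n-1)P^{\rm top}$. So (4.1) and (4.2) bound the last term. Thus, for bounded Lipschitz $f$ and a constant $C_3\ge0$,

$$\mathrm{Ent}_\mu(f^2)\le4\mathcal E(f)+C_3\mu(f^2).\tag{4.3}$$

(c) We remove the defect by a quantitative form of Aida's argument [3]. Let $g$ be Lipschitz with values in $[0,1]$, and put $\psi=1\wedge(2-V/k)^+$ for $k>0$. Apply the Gaussian Poincaré inequality to $g\psi$. Since $\gamma(\|DV\|_{-1}^2)\le n\gamma(V^2)\le C$ and $\gamma(V>k)\le Ck^{-2}$, we obtain
$$\mathrm{Var}_\gamma(g)\le4e^{2k}\mathcal E(g)+Ck^{-2}.$$
By (4.2), the Cauchy–Schwarz inequality and $|g-\gamma(g)|\le1$, it follows that

$$\mathrm{Var}_\mu(g)^2\le C\,\mathrm{Var}_\gamma(g)\le Ce^{2k}\mathcal E(g)+Ck^{-2}.\tag{4.4}$$

Let $f$ be nonconstant with $\mu$-median zero, and take $g=1\wedge(f^+/u)$ for $u>0$. Then
$$\mu(f\ge u)\le2\mathrm{Var}_\mu(g),\qquad\mathcal E(g)\le u^{-2}\mathcal E(f).$$
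Choose first $k$ large in (4.4), and then $u=C_4\mathcal E(f)^{1/2}$ with $C_4$ large. This ensures $\mu(f\ge u)\le e^{-C_3-1}$.

For $v=(f-u)^+$, Jensen's inequality now gives $\mathrm{Ent}_\mu(v^2)\ge(C_3+1)\mu(v^2)$. By (4.3) we get $\mu(v^2)\le4\mathcal E(f)$, and hence
$$\mu((f^+)^2)\le(2C_4^2+8)\mathcal E(f).$$
The same bound holds for $f^-$, so $\mathrm{Var}_\mu(f)\le C\mathcal E(f)$. Finally, Rothaus's lemma [18] states that
$$\mathrm{Ent}_\mu(f^2)\le\mathrm{Ent}_\mu\big((f-\mu(f))^2\big)+2\mathrm{Var}_\mu(f).$$
Together with (4.3), this completes the proof. □

Theorem 4.2 passes to the continuum torus in the same way as Theorem 1.1. Two questions are not settled here. We have not bounded $\chi_*$ uniformly in $L$ beyond weak coupling. We also do not treat vector models in dimension three, where the time integral of the Wick square is too rough for Lemma 2.3.
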